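\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\eL}{{\cal L}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\R}{{\cal R}}
\newcommand{\B}{{\cal B}}

\begin{document}

\title{\bf A Chiral Supersymmetric Standard Model\\ with a Stable Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a supersymmetric Standard Model in which gauge invariance
forbids every mass term, supersymmetry is broken dynamically, and gauge
mediation takes place in the ground state. Earlier chiral models of this kind
have a metastable vacuum and runaway directions. Our superpotential contains
all the renormalizable terms allowed by the gauge group. For the tree-level
potential with the leading soft masses, and under four explicit inequalities on
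the couplings, we prove that a global minimum exists. At every global minimum
the messengers have no expectation values, the gaugino masses and the $\mu$
term are non-zero, and the $B$ term and the $U(1)_\mu$ $D$-term vanish.
The extra charged matter forms four ${\bf 5}+\overline{\bf 5}$ pairs, so that
one-loop gauge coupling unification is preserved. $R$ parity is a remnant of
the gauge symmetry.
\end{abstract}

\section{Introduction}

A fermion of the Standard Model (SM) is light because its mass would violate
a gauge symmetry. It is natural to ask for a supersymmetric extension in which
this is true of every field. Such a purely chiral theory has no gauge singlets,
no vector-like matter and no bare $\mu$ term. If it also breaks supersymmetry
(SUSY) dynamically, then all its scales arise by dimensional transmutation.

Cheng, Dobrescu and Matchev built the first example \cite{CDM1}. They forbade
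the $\mu$ term with a gauged $U(1)_\mu$, and used the fields which cancel its
anomalies as the messengers of gauge mediation \cite{DNS}. In a sequel
\cite{CDM2} they chose the charges so as to exclude rapid proton decay as well.
Both papers use the same singlet potential, whose desired vacuum is only a
local minimum. Deeper minima and runaway directions appear when the messengers
condense. The vacuum also needs a hierarchy of small singlet couplings, some
allowed couplings have to be neglected, and the messengers spoil gauge coupling
unification.

Later work has dealt with these issues separately. Chiral spectra compatible
with unification were classified by Erler \cite{Erler} (see also \cite{MW}),
and a $U(1)$ origin for $\mu$ in gauge mediation was studied in \cite{LPW}.
These papers do not supply a dynamical SUSY breaking (DSB) sector. The
instability towards messenger condensation is an old problem of gauge mediation
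\cite{DDR,ACHM}. It has been removed in models with gauge singlets
\cite{DDR,NTY,stable}, but those are not chiral. In the two-singlet model of
Ref.~\cite{DDR}, moreover, the true vacuum stops being viable once the second
singlet is used to generate $\mu$.

In this letter we give a purely chiral model, with a calculable DSB sector and
the most general renormalizable superpotential, in which gauge mediation and
the $\mu$ term both arise at the global minimum. The proof is analytic. It
allows arbitrary values for all the visible scalars, including squarks,
sleptons and Higgs fields, and arbitrary quark and lepton Yukawa couplings.
We work in the approximation of Refs.~\cite{CDM1,CDM2}, keeping the tree-level
potential and the leading soft masses induced by the DSB sector. The model also
preserves unification and needs no hierarchy among the singlet couplings. The
price is one more gauge factor, more fields, and a higher scale of SUSY
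breaking.

\section{Model Building}

The runaway directions of Ref.~\cite{CDM1} arise because $U(1)_\mu$ has two
tasks. It forbids masses, so the messengers must be charged under it. It also
transmits SUSY breaking, and in doing so gives a negative squared mass to every
charged scalar. We separate the two tasks. The gauge group is
\begin{equation}
SU(4)\times SU(3)\times SU(2)_m\times
SU(3)_C\times SU(2)_W\times U(1)_Y\times U(1)_\mu .
\end{equation}
The first two factors break SUSY, as in the model of Ref.~\cite{PST} which was
also used in Ref.~\cite{CDM1}. We gauge its $SU(2)$ flavor symmetry, call it
$SU(2)_m$, and leave the DSB fields neutral under $U(1)_\mu$. This sector is
described in Appendix A. The remaining fields are listed in
Table~\ref{tab:fields}. Among them, only three doublets $P_i$ transform under
$SU(2)_m$. They receive a common negative squared mass $-m^2$, and this is the
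only soft term at leading order.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|c||c|}\hline
Fields & Copies & $SU(3)_C\times SU(2)_W$ & $U(1)_Y$ & $SU(2)_m$ & $U(1)_\mu$\\
\hline\hline
$Q$ & 3 & $(3,2)$ & $+\frac16$ & 1 & $1$\\
$U,\ D$ & 3 & $(\bar3,1)$ & $-\frac23,\ +\frac13$ & 1 & $-1,\ 7$\\
$L$ & 4 & $(1,2)$ & $-\frac12$ & 1 & $5$\\
$E,\ \nu$ & 3 & $(1,1)$ & $+1,\ 0$ & 1 & $3,\ -5$\\
$H_u,\ H_d$ & 1 & $(1,2)$ & $+\frac12,\ -\frac12$ & 1 & $0,\ -8$\\ \hline
$q,\ \bar q$ & 2 & $(3,1),\ (\bar3,1)$ & $-\frac13,\ +\frac13$ & 1 & $-10,\ 8$\\
$l,\ \bar l$ & 3 & $(1,2)$ & $-\frac12,\ +\frac12$ & 1 & $-11,\ 9$\\
$q',\ \bar q'$ & 2 & $(3,1),\ (\bar3,1)$ & $-\frac13,\ +\frac13$ & 1 & $-6,\ -4$\\
$\bar l'$ & 1 & $(1,2)$ & $+\frac12$ & 1 & $-15$\\ \hline
$P_1,\ P_2,\ P_3$ & 1 & $(1,1)$ & 0 & 2 & $\frac{94}3,\ -\frac{58}3,\ -12$\\
$S_1,\ S_2,\ S_3$ & 1 & $(1,1)$ & 0 & 1 & $\frac{94}3,\ -\frac{58}3,\ -12$\\
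$T,\ N,\ X$ & 1 & $(1,1)$ & 0 & 1 & $2,\ 10,\ 8$\\
$Z_T,\ Z_N,\ Z_X$ & 1 & $(1,1)$ & 0 & 1 & $-4,\ -20,\ -16$\\
$\Sigma$ & 1 & $(1,1)$ & 0 & 1 & $-44$\\
$\chi$ & 4 & $(1,1)$ & 0 & 1 & $22$\\ \hline
\end{tabular}
\caption{Chiral superfields outside the DSB sector. The $U(1)_\mu$ charge is
denoted by $z$.}
\label{tab:fields}
\end{table}

Appendix B verifies that all the anomalies cancel and that no linear or
quadratic term is gauge invariant. It also shows that the most general
renormalizable superpotential for these fields is $W=W_S+W_M$, where
\begin{align}
W_S={}&\sum_{i=1}^3\lambda_iS_i\Pi_i+kS_1S_2S_3-hS_3TN
+\frac a2Z_TT^2-\frac b2XZ_T^2+\frac c2Z_XX^2+\frac d2Z_NN^2,
\label{WS}\\
W_M={}&T\left(q f_q\bar q+l f_l\bar l\,\right)
+N\left(q'f_q'\bar q'+Lf_l'\bar l'+\tfrac12\nu f_\nu\nu\right)
+\tfrac12\Sigma\,\chi f_\chi\chi+\kappa XH_uH_d\nonumber\\
&+Qy_uUH_u+Qy_dDH_d+Ly_eEH_d+Ly_\nu\nu H_u .
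\label{WM}
\end{align}
Here $\Pi_1=P_2P_3$, $\Pi_2=P_3P_1$ and $\Pi_3=P_1P_2$ are the $SU(2)_m$
invariants, and the $f$'s and $y$'s are matrices in flavor space. No global
symmetry has been imposed. We take the couplings in $W_S$ to be non-zero. Field
rephasings then make them positive. We also take $\kappa\neq0$ and the matrices
$f$ to be of maximal rank.

The superpotential works as follows. The negative mass drives the $P_i$ away
from the origin, and the $F$-term of $S_3$ then forces $TN\neq0$. The
messengers $q,\bar q,l,\bar l$ do not enter this $F$-term, so they cannot
switch off their own mass. The $F$-terms of $Z_T$, $Z_N$ and $Z_X$ keep $T$,
$N$ and $X$ finite. The coupling $b$ induces $X\neq0$ and $F_T\neq0$. The
fields $Z_X$ and $Z_N$ each occur in a single term, so they adjust to cancel
$F_X$ and $F_N$. (Sliding fields have been used before for the $\mu$ problem;
see for instance \cite{DDRa}.) Finally, $\Sigma$ or $\chi$ cancels the
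$U(1)_\mu$ $D$-term.

With $F_\phi\equiv\partial W/\partial\phi$, the potential is
\begin{equation}
V=-m^2\rho+V_4,\qquad \rho\equiv\sum_i|P_i|^2,\qquad
V_4=\sum_\phi|F_\phi|^2+V_D .
\label{V}
\end{equation}
The term $V_D$ contains all the $D$-terms. Kinetic mixing between $U(1)_Y$ and
$U(1)_\mu$ may be included, since we use only that the abelian part of $V_D$ is
a positive definite form in $D_Y$ and $D_\mu$.

Let $\lambda$ be the smallest of the $\lambda_i$, let $f$ be the smallest
singular value of $f_q$ and $f_l$, and let $g_m$ be the $SU(2)_m$ gauge
coupling. Define
\begin{equation}
\omega_0=\frac{ad\lambda_3^2}{8h^2}.
\end{equation}

\begin{theorem}
Suppose that
\begin{equation}
32\,\omega_0\le g_m^2,\qquad 64\,\omega_0\le\lambda^2,\qquad
50\,k\,\omega_0\le\lambda_1\lambda_2\lambda_3,\qquad 4a\le f .
\label{cond}
\end{equation}
Then, whatever the values of the other couplings, $V$ is bounded below and
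attains its minimum. At every global minimum:
\begin{enumerate}
\item[(i)] the messenger scalars $q,\bar q,l,\bar l$ vanish;
\item[(ii)] $T$, $N$ and $X$ are non-zero, and $0<|F_T|<f|T|^2$;
\item[(iii)] $F_X=F_N=0$, the $U(1)_\mu$ and SM $D$-terms vanish, and so do the
$F$-terms of $\nu$ and of all the fields with SM charges.
\end{enumerate}
There is a global minimum at which $\nu$ and all the fields with SM charges
are zero.
\end{theorem}

The conditions (\ref{cond}) hold on an open set of moderate couplings. For
example, all four inequalities are strict at
\begin{equation}
a=b=d=0.1,\quad \lambda_i=k=0.2,\quad c=h=0.4,\quad f=0.5,\quad g_m=0.8,
\label{point}
\end{equation}
where $\omega_0=1/3200$.

The theorem leaves the supersymmetric flat directions of the squarks, sleptons
and Higgs fields degenerate with the desired vacuum. This happens in any model
of gauge mediation before the soft masses of these fields are included.

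\begin{corollary}
Add to $V$ arbitrary positive squared masses for $Q,U,D,L,E,H_u,H_d$. Then
every global minimum has the properties (i)--(iii), and preserves the SM gauge
group and $R$ parity.
\end{corollary}

\section{Vacuum structure}

We now prove the theorem. Where $\rho=0$ we have $V\ge0$. Since $V_4$ is
homogeneous of degree four, the rest of field space is covered by studying
$V_4$ at $\rho=1$ and then rescaling.

Regard the two $SU(2)_m$ components of the $P_i$ as vectors
$P^1,P^2\in\mathbb C^3$. Let $\sigma_1\ge\sigma_2\ge0$ be the eigenvalues of the
matrix $P^{\alpha\dagger}P^\beta$. Then $\Pi=P^1\times P^2$, and
\begin{equation}
\rho=\sigma_1+\sigma_2,\qquad |\Pi|^2=\sigma_1\sigma_2 .
\end{equation}
The $SU(2)_m$ $D$-term potential is $g_m^2(\sigma_1-\sigma_2)^2/8$. With
$s_i\equiv\lambda_iS_i$, the $F$-terms of the doublets obey
\begin{equation}
\sum|F_P|^2=\sum_\alpha|s\times P^\alpha|^2
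=|s|^2\rho-\sum_\alpha|s^\dagger P^\alpha|^2\ \ge\ \sigma_2|s|^2 .
\label{FP}
\end{equation}

We split $V_4$ into three non-negative parts, $V_4=V_1+V_T+V_R$. The first is
\begin{equation}
V_1=\frac{g_m^2}8(\sigma_1-\sigma_2)^2+\sum|F_P|^2+\sum_i|F_{S_i}|^2
+\left|\frac a2T^2-bXZ_T\right|^2+\frac{c^2}4|X|^4+\frac{d^2}4|N|^4 .
\label{V1}
\end{equation}
Its last three terms come from $F_{Z_T}$, $F_{Z_X}$ and $F_{Z_N}$. For the
second part, diagonalize $f_q$ and $f_l$, and let $\phi_j,\bar\phi_j$ run over
all the components of the messengers, with couplings $f_j\ge f$. Then
\begin{equation}
V_T=|u+w|^2+|T|^2\sum_jf_j^2\left(|\phi_j|^2+|\bar\phi_j|^2\right),
\end{equation}
\begin{equation}
u\equiv aZ_TT-hS_3N,\qquad w\equiv\sum_jf_j\phi_j\bar\phi_j ,
\end{equation}
so that $F_T=u+w$. The remainder $V_R$ contains all the other terms, including
$|F_X|^2$, $|F_N|^2$ and the $U(1)_\mu$ and SM $D$-terms. Note that
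\begin{equation}
V_c\equiv V_1+|u|^2
\end{equation}
depends only on $P_i,S_i,T,N,X$ and $Z_T$. We call these the core fields.

\medskip
\noindent{\bf Step 1: the messenger mass cannot be small.}
We show that $\rho=1$ and $V_1\le\omega_0$ imply
\begin{equation}
|s|^2\le4\omega_0,\qquad |TN|>\frac{\lambda_3}{4h},\qquad
f|T|^2>\sqrt{\omega_0}\,.
\label{bounds}
\end{equation}
Each term of (\ref{V1}) is at most $\omega_0$. The first term and the first
condition in (\ref{cond}) give $\sigma_1-\sigma_2\le1/2$. Hence
$\sigma_2\ge1/4$ and $|\Pi|\ge\sqrt3/4$, and (\ref{FP}) gives
$|s|^2\le4\omega_0$.

The three quantities $F_{S_i}/\lambda_i$ form the vector
\begin{equation}
\Pi+\frac{k}{\lambda_1\lambda_2\lambda_3}\,(s_2s_3,\ s_3s_1,\ s_1s_2)
-\frac{hTN}{\lambda_3}\,(0,0,1),
\end{equation}
whose norm is at most $\sqrt{\omega_0}/\lambda\le1/8$. The vector
$(s_2s_3,s_3s_1,s_1s_2)$ has norm at most $|s|^2/\sqrt3$. The triangle
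inequality and the third condition in (\ref{cond}) therefore give
\begin{equation}
\frac{h|TN|}{\lambda_3}\ \ge\ \frac{\sqrt3}4-\frac{4}{50\sqrt3}-\frac18
\ >\ \frac14 .
\end{equation}
The last term of (\ref{V1}) gives $|N|^2\le2\sqrt{\omega_0}/d$, so
\begin{equation}
|T|^2>\frac{\lambda_3^2}{16h^2}\,\frac{d}{2\sqrt{\omega_0}}
=\frac{\sqrt{\omega_0}}{4a}.
\end{equation}
Together with $f\ge4a$, this proves (\ref{bounds}).

\medskip
\noindent{\bf Step 2: messenger expectation values raise the energy.}
Suppose that $\rho=1$ and $V_1+V_T\le\omega_0$. Set $\tau=f|T|^2$, so that
$\tau^2>\omega_0$ by Step 1. The second term of $V_T$, which we call $\Delta$,
satisfies
\begin{equation}
\Delta\ \ge\ 2|T|^2\sum_jf_j^2|\phi_j\bar\phi_j|\ \ge\ 2\tau|w| .
\end{equation}
If we had $|u|\ge\tau$, it would follow that
\begin{equation}
V_T\ \ge\ (|u|-|w|)^2+2\tau|w|=(|w|-|u|+\tau)^2+2\tau|u|-\tau^2
\ \ge\ \tau^2>\omega_0 ,
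\end{equation}
which is a contradiction. Therefore $|u|<\tau$, and
\begin{equation}
V_T-|u|^2\ \ge\ \Delta-2|u||w|\ \ge\ \left(1-\frac{|u|}\tau\right)\Delta .
\label{VT}
\end{equation}
Thus $V_T\ge|u|^2$, with equality only if all the messenger scalars vanish.

\medskip
\noindent{\bf Step 3: the core potential has a minimum.}
Consider the configuration in which $P_1$ and $P_2$ are orthogonal, with
$|P_1|^2=|P_2|^2=\Pi_3=1/2$, and
\begin{equation}
P_3=S_i=X=Z_T=0,\qquad TN=\frac{\lambda_3}{2h},\qquad a|T|^2=d|N|^2 .
\label{trial}
\end{equation}
It has $\rho=1$ and $V_c=ad|TN|^2/2=\omega_0$. The closed set of core fields
with $\rho=1$ and $V_c\le\omega_0$ is therefore not empty.

This set is also bounded. The $P_i$ are bounded by $\rho=1$, the $S_i$ by
(\ref{bounds}), and $X$ and $N$ by their quartic terms. Since $|T|$ is bounded
below, the inequality $a|Z_TT|\le\sqrt{\omega_0}+h|S_3N|$ bounds $Z_T$. Then
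$a|T|^2/2\le\sqrt{\omega_0}+b|XZ_T|$ bounds $T$.

Hence $V_c$ attains a minimum $\omega_*\le\omega_0$ on $\rho=1$. At any
minimum $TN\ne0$ by Step 1, and the last term of (\ref{V1}) shows that
$\omega_*>0$.

\medskip
\noindent{\bf Step 4: $X$ and $u$ are non-zero at every minimum of $V_c$.}
The fields $X$ and $Z_T$ enter $V_c$ only through
\begin{equation}
\left|\frac a2T^2-bXZ_T\right|^2+\frac{c^2}4|X|^4+|u|^2 .
\label{XZ}
\end{equation}
Suppose that $X=0$ at a minimum, and let $\epsilon>0$ be small. If $Z_T\neq0$,
the choice $X=\epsilon T^2/Z_T$ lowers (\ref{XZ}) at first order in $\epsilon$.
If $Z_T=0$, stationarity in $Z_T$ requires $u=0$. The choice $X=\epsilon T$,
$Z_T=\epsilon bT/(2a)$ then changes (\ref{XZ}) by
$-b^2|T|^4\epsilon^2/4+{\cal O}(\epsilon^4)$, which is negative. Both cases are
contradictions, so $X\neq0$.

Stationarity in $X$ and in $Z_T$ reads
\begin{equation}
bZ_TF_{Z_T}^*=\frac{c^2}2XX^{*2},\qquad aTu^*=bXF_{Z_T}^* .
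\label{stat}
\end{equation}
Combining these equations,
\begin{equation}
aZ_TT\,u^*=\frac{c^2}2|X|^4\neq0 ,
\end{equation}
and so $u\neq0$.

\medskip
\noindent{\bf Step 5: the full potential.}
At $\rho=1$, either $V_4>\omega_0\ge\omega_*$, or else Step 2 applies and gives
$V_4\ge V_c+V_R\ge\omega_*$. The equality $V_4=\omega_*$ holds if and only if
the core fields minimize $V_c$, the messengers vanish, and $V_R=0$.

These three conditions can be met together. Take a minimum of $V_c$, set $\nu$
and all the fields with SM charges to zero, and choose
\begin{equation}
Z_X=\frac{bZ_T^2}{2cX},\qquad Z_N=\frac{hS_3T}{dN},
\end{equation}
so that $F_X=F_N=0$. Let $\delta=\sum z_\phi|\phi|^2$, summed over the fields
fixed so far. If $\delta\ge0$, take $44|\Sigma|^2=\delta$ and $\chi=0$. If
$\delta<0$, take $\Sigma=0$ and a vector $\chi\in\mathbb C^4$ with
$\chi f_\chi\chi=0$ and $22|\chi|^2=-\delta$. In either case $D_\mu$ and the
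remaining $F$-terms vanish, so $V_R=0$.

Restoring the scale, we have throughout field space
\begin{equation}
V\ \ge\ -m^2\rho+\omega_*\rho^2\ \ge\ -\frac{m^4}{4\omega_*}.
\end{equation}
The bound is saturated precisely by the configurations with $V_4=\omega_*$ at
$\rho=1$, rescaled to $\rho=m^2/(2\omega_*)$. The statements (i)--(iii) are
invariant under this rescaling. They follow from Steps 1, 2 and 4 and from
$V_R=0$. This proves the theorem. \hfill$\square$

\medskip
For the corollary, note that the added terms are non-negative and vanish at the
minimum constructed in Step 5. The new global minima are therefore the old ones
with $Q=U=D=L=E=H_u=H_d=0$. Since $N\neq0$, the conditions
$F_{q'}=F_{\bar q'}=F_L=F_\nu=0$ then force $q'=\bar q'=\bar l'=\nu=0$. Every
field which may still be non-zero is a SM singlet with $3z$ even. The gauge
transformation $(-1)^{3z}$ is thus unbroken. It acts as $-1$ on quarks and
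leptons and as $+1$ on the Higgs doublets, so it is matter parity, which is
equivalent to $R$ parity. \hfill$\square$

\section{Sparticle spectrum}

In the ground state the messenger fermions have masses $f_j|T|$. Their scalar
partners have squared masses $f_j^2|T|^2\pm f_j|F_T|$, which are positive by
(ii). The $U(1)_\mu$ $D$-term vanishes, so it does not contribute to these or to
the sfermion masses. The fields $q'$, $\bar q'$, $\bar l'$, $\nu$ and one
combination of the four $L$'s get supersymmetric masses from $N$.

The soft masses are therefore those of ordinary gauge mediation with two
triplet and three doublet messenger pairs \cite{DNS,Martin}. At the messenger
scale $M\sim f|T|$, and to leading order in $\Lambda/M$,
\begin{equation}
M_n=c_n\frac{\alpha_n}{4\pi}\Lambda,\qquad
m_{\tilde f}^2=2\Lambda^2\sum_nc_nC_n^f\left(\frac{\alpha_n}{4\pi}\right)^2,
\qquad \Lambda\equiv\left|\frac{F_T}{T}\right|\neq0 .
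\label{soft}
\end{equation}
Here $(c_1,c_2,c_3)=(13/5,\,3,\,2)$, the $C_n^f$ are the quadratic Casimirs,
and hypercharge has the $SU(5)$ normalization. The scalar masses are flavor
blind and positive, as the corollary requires. In the Higgs sector, at tree
level,
\begin{equation}
\mu=\kappa X\neq0,\qquad B=0 .
\end{equation}

The rest of this section consists of estimates, on which the theorem does not
depend. For $\omega_0\ll\lambda^2,g_m^2$, $ad\ll h^2$ and $b^2\ll ac$, the
minimum lies near a rescaled copy of (\ref{trial}), with
$\rho\simeq m^2/(2\omega_0)$. Minimizing over $S_3$ replaces
$\sum|F_P|^2+|u|^2$ by $\eta\,a^2|Z_TT|^2$, where
$\eta=\lambda_3^2\rho/(\lambda_3^2\rho+h^2|N|^2)$. Minimizing next over $Z_T$
leaves $-b^2|XT|^2/(4\eta)+c^2|X|^4/4$ as the potential for $X$. Using
(\ref{stat}) for $\Lambda$, we find
\begin{equation}
|T|^2\simeq\frac{2h\,m^2}{\lambda_3\sqrt{a^3d}},\qquad
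|N|^2\simeq\frac ad|T|^2,\qquad
|X|\simeq\frac{b|T|}{\sqrt{2\eta}\,c},\qquad
\Lambda\simeq\frac b2|X| .
\end{equation}
In this regime $\delta>0$, so it is $\Sigma$ which cancels $D_\mu$, and the
$\chi$'s are massive. At the point (\ref{point}) we have $\eta\simeq1/2$,
$|T|\simeq20\,m$, $\Lambda\simeq m/4$ and $M\simeq40\,\Lambda$.

For $\Lambda\sim10^6$ GeV, eq.~(\ref{soft}) puts the stops near 10 TeV. This is
the range in which a Higgs mass of 125 GeV is obtained with small stop mixing
\cite{Higgs}. With $\alpha_3\simeq0.055$ and $\alpha_2\simeq0.033$ at the
messenger scale, $m_{Q}^2+m_{U}^2+m_{H_u}^2\simeq8\,m_{H_u}^2$. For
$y_t^2\simeq0.5$ and $\ln(M/m_{\tilde t})\simeq9$, the leading logarithm from
the top Yukawa coupling is then
\begin{equation}
\delta m_{H_u}^2\simeq-\frac{3y_t^2}{8\pi^2}
\left(m_{Q}^2+m_{U}^2+m_{H_u}^2\right)\ln\frac M{m_{\tilde t}}
\simeq-1.4\,m_{H_u}^2 .
\end{equation}
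This indicates radiative electroweak symmetry breaking, with $\mu$ well below
the stop masses. The boundary condition $B=0$ leads to large $\tan\beta$
\cite{RS}. We have not performed a precision calculation of the spectrum.

\section{Discussion}

We close with some remarks on the scope and the consequences of the result.

{\bf 1.} The theorem is an exact statement about the potential (\ref{V}). The
soft terms omitted from it carry further loop factors relative to $m^2$. The
two-loop $U(1)_\mu$ masses, which are negative in Ref.~\cite{CDM1}, now
originate from the $P_i$. These have a negative supertrace, so by
(\ref{twoloop}) the masses are positive at leading logarithmic order and cannot
cause a runaway. The same holds for the one-loop masses of the $S_i$. At field
values above $M$, the gauge mediated potential along the squark and slepton flat
directions is no longer quadratic, but it continues to rise \cite{GMM}. We do
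not claim stability to all orders, or in the presence of Planck-suppressed
operators. For (\ref{soft}) to dominate over $U(1)_\mu$ loops, which are of
order $g_\mu^2|zz_\Sigma|\Lambda^2/(16\pi^2)$, we need roughly
$g_\mu<10^{-3}$ in the normalization of Table~\ref{tab:fields}.

{\bf 2.} The usual difficulty with $\mu$ in gauge mediation is that $B$ comes
out of order $\Lambda$. Ref.~\cite{CDM1} avoids this by a hierarchy between two
singlet couplings. Here $B=0$ is a consequence of minimization, and loops of
singlets generate only $B\sim c^2m/(16\pi^2)$ or $b^2m/(16\pi^2)$. The size of
$\mu$ is not explained. At the point (\ref{point}), a $\mu$ of a few TeV requires
$\kappa\sim10^{-4}$. This is technically natural and comparable to the light
fermion Yukawa couplings.

{\bf 3.} The SM-charged fields beyond the minimal supersymmetric model are four
pairs of triplets and four pairs of doublets, all with masses of order $M$. They
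shift the three one-loop beta functions equally. For $M\ge10^7$ GeV the unified
coupling obeys $\alpha_G^{-1}\gtrsim24-(2/\pi)\ln(M_G/M)\gtrsim10$, and so
remains perturbative. In agreement with Refs.~\cite{Erler,MW}, this is possible
because the extra fields get their masses from more than one singlet, and the
members of a ${\bf 5}$ have different $U(1)_\mu$ charges.

{\bf 4.} The renormalizable interactions conserve baryon number, and $R$ parity
is exact. The operators $QQQL$ and $UUDE$ have $z=8$ and are forbidden. The new
triplets have no renormalizable couplings to quarks. Proton decay amplitudes
therefore carry at least two inverse powers of the Planck mass $M_P$. The
neutrinos get seesaw masses, with the right-handed masses supplied by $N$.

{\bf 5.} The heavy charged fields are not stable. The pair $L,\bar l'$ decays
through the lepton Yukawa couplings. For the others, the gauge symmetry allows
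the superpotential terms
\begin{equation}
\frac1{M_P}\left(X\,qQQ+TZ_X\,\bar lL+TZ_T\,q'\bar q\right).
\end{equation}
If $q'$ is heavier than $q$, these induce decays at rates of order
$M^3/M_P^2$ times phase space factors, well before nucleosynthesis.

{\bf 6.} One feature of Ref.~\cite{CDM1} is lost. By (\ref{msq}), the point
(\ref{point}) with $\Lambda\sim10^6$ GeV corresponds to an intrinsic SUSY
breaking scale of order $10^9$ GeV. The gravitino mass is then around a GeV, and
decays to goldstinos occur outside the detector. The singlet sector also has
accidental $U(1)$ symmetries, and hence light pseudo-Goldstone bosons. Their
decay constants can be raised at fixed $\Lambda$ by lowering $b$, which the
theorem leaves free. We have not studied their astrophysics or cosmology.

\medskip
As far as we know, this is the first purely chiral supersymmetric Standard Model
with dynamical SUSY breaking in which the gauge mediation vacuum is the ground
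state. It shows that the metastability of the earlier models is not a
consequence of chirality.

\appendix

\section{The DSB Sector}

The fields of the $SU(4)\times SU(3)$ model \cite{PST} are given in
Table~\ref{tab:dsb}. They admit no quadratic invariant, so they have neither
masses nor renormalizable couplings to the fields of Table~\ref{tab:fields}.
After a rotation of $\R_3$ and $\R_4$, the most general cubic superpotential is
\begin{equation}
W_{DSB}=y\,\epsilon^{ab}\eL_a\Q\R_b+y'\eL_3\Q\R_3
+\alpha\,\R_1\R_2\R_4+\alpha'\,\R_1\R_2\R_3 .
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c||c|}\hline
Fields & $SU(4)$ & $SU(3)$ & $SU(2)_m$\\ \hline\hline
$\Q$ & 4 & 3 & 1\\
$(\eL_1,\eL_2)$ & $\bar4$ & 1 & 2\\
$\eL_3$ & $\bar4$ & 1 & 1\\
$(\R_1,\R_2)$ & 1 & $\bar3$ & 2\\
$\R_3,\ \R_4$ & 1 & $\bar3$ & 1\\ \hline
\end{tabular}
\caption{The DSB sector. All these fields are neutral under $U(1)_\mu$ and the
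SM gauge group.}
\label{tab:dsb}
\end{table}

For $\alpha,\alpha'\ll y,y'$ the $\R$ fields have large expectation values and
the theory is calculable. We take its low energy description from
Refs.~\cite{PST,AMM,CDM1}. Below the mass $M_V$ of the heavy fields, it is a
sigma model for the four baryons
$\B_i=\epsilon_{ijkl}\R_j\R_k\R_l/3!$, with
\begin{equation}
K=3r^{1/3},\qquad r\equiv\B^\dagger\B,\qquad
W=(\Lambda_D^9\B_4)^{1/4}+\alpha\B_3+\alpha'\B_4 ,
\end{equation}
where signs have been absorbed in the couplings. The pair $(\B_1,\B_2)$ is a
doublet of $SU(2)_m$. Ref.~\cite{CDM1} omits $\alpha'$, so we check that the
properties we need hold when it is present.

Inverting the K\"ahler metric gives
\begin{equation}
V_{DSB}=r^{2/3}|\partial W|^2+2r^{-1/3}|\B\cdot\partial W|^2 .
\end{equation}
This is at least $|\alpha|^2r^{2/3}$, and it diverges as $\B_4\to0$. For
$\alpha\ne0$ it therefore has a minimum with positive energy. The doublet enters
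only through the explicit powers of $r$, and
\begin{equation}
\frac{\partial V_{DSB}}{\partial r}
=\frac23r^{-4/3}\left(r|\partial W|^2-|\B\cdot\partial W|^2\right).
\label{dVdr}
\end{equation}
By the Cauchy--Schwarz inequality this is non-negative, and it is positive if
the doublet is non-zero. The minimum thus has $\B_1=\B_2=0$ and preserves
$SU(2)_m$. The doublet scalars have squared mass
$m_\B^2=r^{2/3}\,\partial V_{DSB}/\partial r$.

To see that this mass is not zero, use stationarity in $\B_3$:
\begin{equation}
\B_3^*\,\frac{\partial V_{DSB}}{\partial r}
+2\alpha\,r^{-1/3}(\B\cdot\partial W)^*=0 .
\end{equation}
If $m_\B^2$ vanished, then so would $\B\cdot\partial W$, and (\ref{dVdr}) would
give $\partial W=0$. This contradicts $\alpha\neq0$. Hence $m_\B^2>0$. For
$\alpha'=0$ its value is $0.445\,\alpha^{10/9}\Lambda_D^2$ \cite{CDM1}.

The doublet fermions are massless, so the light fields have a positive
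supertrace. In general, light multiplets with Dynkin indices $T_j$ and soft
masses $m_j^2$ induce at two loops \cite{AMM,PT}
\begin{equation}
\delta m_i^2=-4C_i\left(\frac{g^2}{16\pi^2}\right)^2
\sum_jT_jm_j^2\,\ln\frac{M_V^2}{p^2}
\label{twoloop}
\end{equation}
for a scalar with Casimir $C_i$. Here $p$ is the larger of the soft mass and the
scale at which the gauge group is broken. With $C_i=3/4$ and $T_j=1/2$, each
$P_i$ gets the squared mass $-m^2$, where
\begin{equation}
m^2=\frac32\left(\frac{g_m^2}{16\pi^2}\right)^2m_\B^2\,\ln\frac{M_V^2}{p^2}>0 .
\label{msq}
\end{equation}
The logarithm is large because $m_\B/M_V\sim\alpha$. Since $SU(2)_m$ is
non-abelian, it has no Fayet--Iliopoulos term and no kinetic mixing with
hypercharge.

\section{Anomalies and Allowed Couplings}

The $SU(4)^3$ and $SU(3)^3$ anomalies cancel within the DSB sector. The extra
SM-charged fields are vector-like under the SM gauge group. There are $7+3$
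doublets of $SU(2)_m$ and 22 doublets of $SU(2)_W$, so neither group has a global
anomaly. The $[SU(2)_m]^2\times U(1)_\mu$ anomaly is proportional to
$94/3-58/3-12=0$. The remaining anomalies are collected in
Table~\ref{tab:anom}, where every row sums to zero.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||r|r|r|r|r|r|}\hline
 & 3 families & $H_{u,d}$ & Extra & $T,N,X,Z$'s & $P_i,S_i$ & $\Sigma,\chi$\\
\hline\hline
$[SU(3)_C]^2\,z$ & 24 & 0 & $-24$ & 0 & 0 & 0\\
$[SU(2)_W]^2\,z$ & 24 & $-8$ & $-16$ & 0 & 0 & 0\\
$Y^2z$ & 20 & $-4$ & $-16$ & 0 & 0 & 0\\
$Yz^2$ & 96 & $-64$ & $-32$ & 0 & 0 & 0\\
$z$ & 96 & $-16$ & $-104$ & $-20$ & 0 & 44\\
$z^3$ & 3552 & $-1024$ & $-14720$ & $-10640$ & 65424 & $-42592$\\ \hline
\end{tabular}
\caption{Contributions to the $U(1)_\mu$ anomalies. The families include $\nu$.
The column ``Extra'' contains $q,\bar q,l,\bar l,q',\bar q',\bar l'$ and the
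fourth $L$. In the first two rows a fundamental representation has weight one.}
\label{tab:anom}
\end{table}

Next we list the gauge invariants of degree at most three. The fields which
carry only $U(1)_\mu$ charge have
\begin{equation}
z\in\{2,\,8,\,10,\,22\},\qquad z\in\{-4,-5,-12,-16,-20,-44\},\qquad
z\in\{\tfrac{94}3,-\tfrac{58}3\}.
\label{singlets}
\end{equation}
None of these charges is zero, and no two are opposite. The three bilinears
$\Pi_i$ are charged, and each can couple only to its own $S_i$. The fields $S_1$
and $S_2$ have $3z\equiv1$ and $2$ modulo 3, so their only other cubic invariant
is $S_1S_2S_3$.

The sums of two charges from the first set in (\ref{singlets}) are
$4,10,12,16,18,20,24,30,32,44$. Five of them are cancelled by the second set,
giving $Z_TT^2$, $S_3TN$, $Z_XX^2$, $Z_NN^2$ and $\Sigma\chi\chi$. The sums of
two charges from the second set which are not below $-22$ are
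$-8,-9,-10,-16,-17,-20,-21$. Two of them are cancelled by the first set, giving
$XZ_T^2$ and $N\nu\nu$.

The SM-invariant bilinears of SM-charged fields have the charges
\begin{equation}
\begin{array}{c|rrr}
 & D & \bar q & \bar q'\\ \hline
q & -3 & \mathbf{-2} & -14\\
q' & 1 & 2 & \mathbf{-10}
\end{array}
\qquad\qquad
\begin{array}{c|rrr}
 & L & H_d & l\\ \hline
H_u & \mathbf{5} & \mathbf{-8} & -11\\
\bar l & 14 & 1 & \mathbf{-2}\\
\bar l' & \mathbf{-10} & -23 & -26
\end{array}
\end{equation}
No entry is zero, which completes the proof that the model is chiral. Only the
bold entries can be cancelled by a charge in (\ref{singlets}), and each of them
appears in (\ref{WM}).

Finally, the SM-invariant products of three SM-charged fields, with their
$U(1)_\mu$ charges, are
\begin{equation}
\begin{array}{ll}
QU\{H_u,\bar l,\bar l'\}: & 0,\ 9,\ -15,\\
QD\{L,H_d,l\}: & 13,\ 0,\ -3,\\
Q\bar q\{L,H_d,l\}: & 14,\ 1,\ -2,\\
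Q\bar q'\{L,H_d,l\}: & 2,\ -11,\ -14,\\
E\{LL,LH_d,Ll,H_dl,ll\}: & 13,\ 0,\ -3,\ -16,\ -19,\\
U\{DD,D\bar q,D\bar q',\bar q\bar q,\bar q\bar q',\bar q'\bar q'\}:
 & 13,\ 14,\ 2,\ 15,\ 3,\ -9,\\
QQ\{q,q'\}\ \mbox{and}\ UE\{q,q'\}: & -8,\ -4 .
\end{array}
\end{equation}
The only neutral ones are the three ordinary Yukawa couplings. Hence
(\ref{WS}) and (\ref{WM}) contain every renormalizable invariant.

\end{document}
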